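\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand\bbC{\mathbb C}
\newcommand\bbF{\mathbb F}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbZ{\mathbb Z}
\newcommand\UU{\operatorname{U}}
\newcommand\Sym{\operatorname{Sym}}

\begin{document}
\title[K-theory and Degree]{Equivariant K-theory and Degree:\\ Non-Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary compact Lie group we determine when there is a stable
equivariant map of degree one between the spheres of two representations.
This is the quasi-equivalence problem of Meyerhoff and Petrie. The
criterion consists of inequalities between the dimensions of fixed spaces,
for subgroups of the Sylow subgroups of the normalizer of a maximal torus.
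For a connected group, equivariant K-theory supplies a classical
obstruction, the divisibility of Euler classes. We show that it is the only
obstruction precisely when the group is a torus or has rank one. In
general, when it vanishes the least positive degree divides the order of
the Weyl group. We identify the prime factors of this degree and show that
for $\UU(n)$ it can be $n!.$ We also obtain a Borsuk-Ulam theorem, with its
converse for groups whose identity component is a torus, and the exact
range in which Adams operations always produce fibre maps of degree one for
equivariant bundles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Dimakis and Melrose \cite{DM} assemble the equivariant K-theory of a
non-Abelian action from its strata. Their description differs from the
Abelian one because normalizers act on the multiplicity spaces of the
isotropy representations. Here we ask how much of the equivariant topology
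is retained by K-theory, and answer in a classical test case. For every
compact Lie group $G$ and every pair of representations we decide whether
there is a stable equivariant map of one-point compactifications
\begin{equation}
f:S^V\longrightarrow S^W,\quad \deg f=1.
\label{problem}\end{equation}
These are the \emph{quasi-equivalences} which Petrie \cite{Petrie,PetrieICM}
used as normal data in constructing exotic actions. The answer is governed
by the multiplicity spaces for a maximal torus, and is expressed through
\begin{equation}
\delta(H)=\dim W^H-\dim V^H,\quad H\subset G.
\label{delta}\end{equation}

Two cases are classical. If $G$ is finite, Smith theory shows that $\delta$
must vanish on the subgroups of prime power order, and induction from the
Sylow subgroups shows that this suffices. For the methods see tom Dieck
\cite{tomDieck} and Willson \cite{Willson}.

The other case is that of a torus, treated by Meyerhoff \cite{Meyerhoff}.
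Following Atiyah and Tall \cite{AT}, a map of the spheres of complex
representations multiplies the Bott class by an element of the
representation ring. This element is an integral multiple of the quotient
of Euler classes
\begin{equation}
q=\prod_{\mu\ne1}(1-\mu)^{m_W(\mu)-m_V(\mu)},
\label{q}\end{equation}
where $m_V$ and $m_W$ are the multiplicities of the weights. There is a map
\eqref{problem} exactly when
\begin{equation}
\delta(T)=0,\quad q\in R(G),\quad q(1)=\pm1.
\label{Kcond}\end{equation}
Petrie's basic example, for the circle and coprime $a$ and $b,$ has
$V=t^a+t^b$ and $W=t+t^{ab}.$

If $G$ is connected with maximal torus $T$ then \eqref{Kcond} still makes
sense and is still necessary. Meyerhoff and Petrie \cite{MP} studied the
problem for connected groups, using K-theory and Adams operations. We know
of no necessary and sufficient condition in the literature which covers all
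connected groups.

Now let $G$ be any compact Lie group. Let $N$ be the normalizer of a
maximal torus $T,$ let $Q=N/T$ be the Weyl group, and let $N_p\subset N$ be
the preimage of a Sylow $p$-subgroup of $Q.$ Suppose that $G$ acts in the
same way on the orientations of $V$ and $W,$ as it must. We show in
Theorem~\ref{Main} that there is a stable map of degree prime to $p$ if and
only if
\begin{equation}
\delta(H)\ge0\ \text{ for all closed }H\subset N_p,
\text{ with equality on finite $p$-groups.}
\label{criterion}\end{equation}
So \eqref{problem} can be solved if and only if this holds for every $p.$

For a connected group, \eqref{Kcond} is the part of \eqref{criterion} which
concerns subgroups of $T.$ The rest is not a consequence of it. For example
take $G=\UU(2),$ write $D$ for the determinant, and set
\begin{equation}
V=(D\otimes\Sym^4)\oplus\Sym^3\oplus\Sym^2,\quad
W=\Sym^6\oplus(D\otimes\bbC^2)\oplus\bbC^2\oplus D.
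\label{example}\end{equation}
On the torus, $W-V$ is the sum of two copies of Petrie's example with $a=2$
and $b=3,$ so \eqref{Kcond} holds. However the subgroup of $N$ on which
$D^3=1$ fixes a line in $D\otimes\Sym^4$ and no non-zero vector in $W.$
Hence every stable map has even degree.

In general, if \eqref{Kcond} holds then the least positive degree divides
$|Q|.$ Theorem~\ref{Defect} shows that a prime $p$ can divide it exactly
when some element of order $p$ in $Q$ fixes a non-zero vector in the Lie
algebra of $T.$ Thus K-theory decides the problem for tori and for
connected groups of rank one, and for no other connected group. For
$\UU(n)$ the least degree can be $n!,$ even though there is then a map of
degree one for each closed Abelian subgroup. Applied to frame bundles, the
criterion also shows that $(\psi^a-1)(\psi^b-1)E,$ for coprime $a,b>1,$ is
realized by a fibre map of degree one for every equivariant bundle $E$ of
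rank $n$ precisely when $ab$ is prime to $n!.$

The tools are standard: Borel localization, equivariant obstruction theory,
and reduction to the normalizer by the transfer, as in Becker and
Gottlieb's proof of the Adams conjecture \cite{BG}. Two steps make them
decisive. The first is the identity \eqref{lines}, which comes from the
Mackey decomposition used in \cite{DM}, applied to $T\subset N$ over a
point. It shows that the inequalities forced by circle quotients already
imply all those needed to construct a map. The second is a Fourier argument
producing virtual representations whose weights have non-negative
multiplicities but which have negative multiplicities for the normalizer.

Two questions are not settled here. We find the primes dividing the least
degree, but not in general their exponents. For bundles we treat natural
operations, and not the problem for an individual class over a given
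$G$-manifold.

\section{Localization}\label{Loc}

Subgroups are closed throughout. Representations are finite dimensional,
and dimensions are real unless stated otherwise. A \emph{stable map}
$f:S^V\longrightarrow S^W$ is a based equivariant map
\begin{equation}
S^{V\oplus U}\longrightarrow S^{W\oplus U}
\label{stable}\end{equation}
for some representation $U.$ In the limit over $U$ the homotopy classes
form an Abelian group. If $\delta(H)=0$ then, once $V^H$ and $W^H$ are
oriented, the restriction $f^H$ to the fixed spheres has a degree
$\deg_Hf,$ which is additive in $f.$ We write $\deg f$ when $H$ is trivial.
Complex spaces are given their complex orientations.

\begin{proposition}\label{Borel}
Let $C$ be the circle, with $\Bbbk=\bbQ,$ or cyclic of prime order $p,$
with $\Bbbk=\bbF_p.$ Let $f:S^V\longrightarrow S^W$ be a stable $C$-map.
\begin{enumerate}
\item If $\delta(1)=0$ and $\deg f\ne0$ in $\Bbbk$ then $\delta(C)=0$ and
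$\deg_Cf\ne0$ in $\Bbbk.$
\item If $\delta(C)=0$ and $\deg_Cf\ne0$ in $\Bbbk$ then $\delta(1)\ge0.$
If also $\delta(1)=0$ then $\deg f\ne0$ in $\Bbbk.$
\end{enumerate}
\end{proposition}

\begin{proof}
Absorb $U$ into $V$ and $W.$ The reduced Borel cohomology of $S^V$ is free
over $H^*(BC;\Bbbk)$ on the Thom class $u_V.$ This restricts to
$e_Vu_{V^C}$ on the fixed sphere, where $e_V$ is the Euler class of
$V/V^C.$ The class $e_V$ is a non-zero multiple of a power of the
polynomial generator, so it is not a divisor of zero.

Write $f^*u_W=c\,u_V$ with $c\in H^{\delta(1)}(BC;\Bbbk).$ Then $c=\deg f$
if $\delta(1)=0.$ The action on the fixed spheres is trivial, so
$(f^C)^*u_{W^C}=c'u_{V^C},$ where $c'=\deg_Cf$ if $\delta(C)=0$ and $c'=0$
otherwise. Restriction to the fixed spheres gives
\begin{equation}
c\,e_V=c'e_W.
\label{euler}\end{equation}
Hence $c\ne0$ if and only if $c'\ne0,$ and both statements follow.
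\end{proof}

A finite $p$-group has a series $1=P_0\subset\dots\subset P_l=P$ with each
term normal of index $p$ in the next. Applying Proposition~\ref{Borel} to
the action of $P_{i+1}/P_i$ on $f^{P_i}$ gives the usual statement of Smith
theory.

\begin{corollary}\label{Smith}
Let $f$ be a stable map for a finite $p$-group $P.$ If $\delta(1)=0$ and
$\deg f$ is prime to $p$ then $\delta(P)=0$ and $\deg_Pf$ is prime to $p.$
Conversely, if $\delta$ vanishes on all subgroups of $P$ and $\deg_Pf$ is
prime to $p,$ then $\deg f$ is prime to $p.$
\end{corollary}

The passage from finite groups to subgroups of $N_p$ is by approximation.

\begin{proposition}\label{Approx}
If $T\subset L\subset N_p$ then, for any finite set of representations of
$L,$ there is a finite $p$-subgroup of $L$ with the same fixed vectors as
$L$ in each.
\end{proposition}

\begin{proof}
Write $T[m]$ for the $m$-torsion in $T$ and let $m=|L/T|.$ The class of the
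extension in $H^2(L/T;T)$ is annihilated by $m,$ so it comes from
$H^2(L/T;T[m]).$ This gives a finite $p$-subgroup $P$ with $PT=L.$ For
large $j$ none of the finitely many non-trivial weights which occur is
trivial on $T[p^j].$ Then $P\,T[p^j]$ is the required subgroup.
\end{proof}

\section{Reduction}\label{Red}

Maps will be constructed for a subgroup of $N$ and then transferred to $G.$
The first step is the standard obstruction argument.

\begin{proposition}\label{Extend}
Let $V$ and $W$ be representations of a compact Lie group $L$ with
$\delta(L)=0$ and $\delta(H)\ge0$ for all $H\subset L.$ Then there is a
based $L$-map $g:S^V\longrightarrow S^W$ with $\deg_Lg=1.$
\end{proposition}

\begin{proof}
Start from an oriented linear isomorphism of $V^L$ with $W^L.$ By Illman
\cite{Illman}, $S^V$ is obtained from $S^{V^L}$ by attaching finitely many
cells $L/H\times D^n.$ The interior of the disc embeds in $S^{V^H},$ so
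$n\le\dim V^H\le\dim W^H.$ Send the new cells with $n=0$ to the base point.
For $n\ge1$ the obstruction to extending over a cell lies in
$\pi_{n-1}(S^{W^H})=0.$
\end{proof}

\begin{proposition}\label{Transfer}
Let $T\subset L\subset N.$ A based $L$-map $g:S^V\longrightarrow S^W,$
between the spheres of representations of $G,$ determines a stable $G$-map
$f$ with the following properties.
\begin{enumerate}
\item If $\delta(T)=0$ and $Q$ acts by the same character on the
orientations of $V^T$ and $W^T,$ then $\deg_Tf=[N:L]\deg_Tg.$
\item If $\delta(1)=0$ and $G$ acts by the same character on the
orientations of $V$ and $W,$ then $\deg f=[N:L]\deg g.$
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $G/L$ equivariantly in a representation $U.$ Collapse $S^U$ to the
Thom space of the normal bundle, and include this bundle in
$G/L\times U.$ The result is the transfer
$\tau:S^U\longrightarrow(G/L)_+\wedge S^U.$ Let $f$ be $\tau$ followed by
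the $G$-map
\begin{equation}
\tilde g:(G/L)_+\wedge S^V\longrightarrow S^W,\quad
(xL,v)\longmapsto xg(x^{-1}v).
\label{gtilde}\end{equation}

A coset $xL$ is fixed by $T$ exactly when $x^{-1}Tx$ is the identity
component of $L,$ which is $T.$ So $(G/L)^T=N/L$ is finite, and $\tau^T$
has degree one onto the sphere at each of its points. Thus $\deg_Tf$ is the
sum over $N/L$ of the degrees of $xg^Tx^{-1}.$ Under the first hypothesis
these are all equal to $\deg_Tg.$

Under the second hypothesis all the maps $xgx^{-1}$ have the same degree.
So $\tilde g$ pulls the generator of the top cohomology of $S^W$ back to
the constant $\deg g$ in $H^0(G/L)\simeq\tilde H^{\dim V}((G/L)_+\wedge S^V).$
The composite of $\tau$ with the projection to $S^U$ has degree the Euler
characteristic of $G/L,$ see \cite{BG}. This equals the Euler
characteristic of $(G/L)^T,$ which is $[N:L].$
\end{proof}

\section{Weight spaces}\label{Wt}

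Proposition~\ref{Extend} requires an inequality for every subgroup, while
Proposition~\ref{Borel} yields one only for the kernel of a map onto the
circle. We now close this gap.

A primitive character $\lambda$ of $T$ has connected kernel $S_\lambda.$ A
subgroup $H\subset N$ permutes the primitive characters, and we write
$H_\lambda$ for the stabilizer of $\lambda.$

\begin{proposition}\label{Lines}
For any $H\subset N,$
\begin{equation}
\delta(H)-\delta(HT)=\frac12\sum_\lambda
\bigl(\delta(H_\lambda S_\lambda)-\delta(H_\lambda T)\bigr),
\label{lines}\end{equation}
where $\lambda$ runs over representatives of the $H$-orbits of primitive
characters. Only finitely many terms are non-zero. Each group
$H_\lambda S_\lambda$ is either equal to $H_\lambda T$ or is the kernel of
a character of $H_\lambda T$ which is non-trivial on $T.$
\end{proposition}

\begin{proof}
Let $V_\lambda\subset V\otimes\bbC$ be the sum of the weight spaces for the
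positive powers of $\lambda.$ Then
\begin{equation}
V\otimes\bbC=(V^T\otimes\bbC)\oplus\bigoplus_\lambda V_\lambda
\label{mackey}\end{equation}
and $H$ permutes the summands $V_\lambda.$ The sum over an orbit is induced
from the stabilizer, so
\begin{equation}
\dim V^H-\dim V^{HT}=\sum_\lambda\dim_{\bbC}V_\lambda^{H_\lambda},
\label{orbits}\end{equation}
summed over representatives.

The vectors fixed by $S_\lambda$ in \eqref{mackey} form
$(V^T\otimes\bbC)\oplus V_\lambda\oplus V_{\lambda^{-1}}.$ The group
$H_\lambda$ preserves each of these three spaces, and complex conjugation
exchanges the last two. Hence
\begin{equation}
\dim V^{H_\lambda S_\lambda}-\dim V^{H_\lambda T}
=2\dim_{\bbC}V_\lambda^{H_\lambda}.
\label{oneline}\end{equation}
The same identities hold for $W,$ and subtraction gives \eqref{lines}.

Finally, $T/S_\lambda$ is a central circle in $H_\lambda T/S_\lambda.$ So
$H_\lambda S_\lambda$ is normal in $H_\lambda T,$ and the quotient is a
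quotient of this circle. It is therefore trivial or a circle.
\end{proof}

\begin{proposition}\label{Necessary}
Let $T\subset K\subset N$ and let $f:S^V\longrightarrow S^W$ be a stable
$K$-map. Suppose that $\delta(L)=0$ and $\deg_Lf\ne0$ whenever
$T\subset L\subset K.$ Then $\delta(H)\ge0$ for every $H\subset K.$
\end{proposition}

\begin{proof}
Let $\theta$ be a character of such a group $L$ which is non-trivial on
$T.$ Then $f^{\ker\theta}$ is equivariant for the circle $L/\ker\theta,$
and its restriction to the fixed spheres is $f^L.$
Proposition~\ref{Borel}(2) gives $\delta(\ker\theta)\ge0.$ So every term on
the right in \eqref{lines} is non-negative, and $\delta(HT)=0.$
\end{proof}

This already gives a Borsuk-Ulam theorem for the unit spheres $S(V),$ with
no stabilization.

\begin{corollary}\label{BU}
Suppose that $W^T=0.$ If there is a $G$-map $S(V)\longrightarrow S(W)$ then
$\dim V^H\le\dim W^H$ for every $H\subset N.$ If the identity component of
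$G$ is a torus, so that $N=G,$ the converse holds.
\end{corollary}

\begin{proof}
Such a map forces $V^T=0.$ Its radial extension $S^V\longrightarrow S^W$ is
then the identity on the fixed set $S^0$ of every group containing $T,$ so
Proposition~\ref{Necessary} applies with $K=N.$

Conversely, a cell $G/H\times D^n$ of $S(V)$ has $n<\dim V^H\le\dim W^H.$
So $S(W^H)$ is non-empty and $(n-1)$-connected, and a map can be
constructed cell by cell.
\end{proof}

\section{Degree theorem}\label{Deg}

We first consider the degree on the fixed spheres of $T.$ Here $V$ and $W$
need not have the same dimension.

\begin{theorem}\label{Fixed}
Let $V$ and $W$ be representations of a compact Lie group with
$\delta(T)=0.$ If $Q$ acts by different characters on the orientations of
$V^T$ and $W^T$ then $\deg_Tf=0$ for every stable map $f.$ If the
characters are the same then the following hold.
\begin{enumerate}
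\item There is a stable map with $\deg_Tf\ne0$ if and only if $\delta\ge0$
on the subgroups of $T.$ In that case there is one with $\deg_Tf=|Q|.$
\item There is a stable map with $\deg_Tf$ prime to $p$ if and only if
$\delta\ge0$ on the subgroups of $N_p,$ with equality on those which
contain $T.$
\end{enumerate}
\end{theorem}

\begin{proof}
The statement about orientations holds because $f^T$ is $Q$-equivariant.

In (1), necessity is Proposition~\ref{Necessary} with $K=T.$ For
sufficiency take a $T$-map with $\deg_T=1$ from Proposition~\ref{Extend}
and apply Proposition~\ref{Transfer}(1).

In (2), suppose that $\deg_Tf$ is prime to $p$ and $T\subset L\subset N_p.$
Corollary~\ref{Smith}, for the action of $L/T$ on $f^T,$ shows that
$\delta(L)=0$ and that $\deg_Lf$ is prime to $p.$ The inequalities follow
from Proposition~\ref{Necessary} with $K=N_p.$

Conversely, under the stated conditions Proposition~\ref{Extend} gives an
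$N_p$-map $g$ with $\deg_{N_p}g=1.$ By Corollary~\ref{Smith} for the action
of $N_p/T$ on $g^T,$ the integer $\deg_Tg$ is prime to $p.$ The transfer
multiplies it by $[N:N_p],$ which is also prime to $p.$
\end{proof}

\begin{theorem}\label{Main}
Let $V$ and $W$ be representations, of the same dimension, of a compact Lie
group $G.$ There is a stable $G$-map $S^V\longrightarrow S^W$ of degree
prime to $p$ if and only if
\begin{enumerate}
\item $G$ acts by the same character on the orientations of $V$ and $W,$
\item $\dim V^P=\dim W^P$ for every finite $p$-subgroup $P\subset N_p,$ and
\item $\dim V^H\le\dim W^H$ for every closed subgroup $H\subset N_p.$
\end{enumerate}
There is a stable map of degree one if and only if these conditions hold
for every prime.
\end{theorem}

\begin{proof}
Suppose that $\deg f$ is prime to $p.$ Then (1) holds because the degree is
not zero. Corollary~\ref{Smith} gives (2) and shows that each $\deg_Pf$ is
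prime to $p.$ By Proposition~\ref{Approx} we may choose $P\subset T$ with
the same fixed vectors as $T$ in $V,$ $W$ and $U.$ Hence $\delta(T)=0$ and
$\deg_Tf$ is prime to $p,$ so (3) follows from Theorem~\ref{Fixed}.

Conversely, assume the three conditions. Choose a finite $p$-subgroup
$P\subset N_p$ with the same fixed vectors as $N_p$ in $V$ and $W.$ By (2),
$\delta(N_p)=0.$ By (3) and Proposition~\ref{Extend} there is an $N_p$-map
$g$ with $\deg_Pg=\deg_{N_p}g=\pm1.$ By (2) and Corollary~\ref{Smith},
$\deg g$ is prime to $p.$ By (1) and Proposition~\ref{Transfer}(2) there is
a stable $G$-map of degree $[N:N_p]\deg g,$ which is prime to $p.$

The degrees form a subgroup of $\bbZ.$ It contains $1$ exactly when, for
each $p,$ it contains an integer prime to $p.$
\end{proof}

\section{K-theory}\label{Kth}

In this section and the next $G$ is connected and $V$ and $W$ are complex.
So the conditions on orientations hold automatically, and $R(G)=R(T)^Q.$

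We may take $U$ in \eqref{stable} to be complex. By equivariant Bott
periodicity \cite{Atiyah}, a stable map multiplies the Bott class by an
element $k(f)\in R(G).$ If $\delta(1)=0$ then the value of $k(f)$ at the
identity is $\deg f.$ The restriction of the Bott class of $V$ to $S^{V^T}$
is the Bott class of $V^T$ times $\prod_{\mu\ne1}(1-\mu)^{m_V(\mu)}.$ Since
$R(T)$ is an integral domain it follows that, when $\delta(T)=0,$
\begin{equation}
k(f)=(\deg_Tf)\,q
\label{kf}\end{equation}
with $q$ the $Q$-invariant fraction in \eqref{q}.

\begin{proposition}\label{Divide}
Suppose that $\delta(T)=0.$ Then $q\in R(G)$ if and only if $\delta\ge0$ on
the subgroups of $T.$ If in addition $q(1)=\pm1$ then $\delta$ vanishes on
every finite subgroup of $G$ of prime power order, including the trivial
group.
\end{proposition}

\begin{proof}
Let $\Phi_m$ be the cyclotomic polynomials, and choose one primitive
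character from each pair $\lambda^{\pm1}.$ The elements $\Phi_m(\lambda)$
are pairwise non-associate primes in the factorial ring $R(T).$ Moreover
$\Phi_m(\lambda)$ divides $1-\mu,$ and then just once, exactly when $\mu$
is a non-zero power of $\lambda^m.$ Hence, up to a sign and a monomial,
\begin{equation}
q=\prod_{\lambda,m}\Phi_m(\lambda)^{\delta(\ker\lambda^m)/2}.
\label{factor}\end{equation}
So $q$ lies in $R(T),$ and hence in $R(G),$ exactly when all the exponents
are non-negative. By \eqref{lines} this is equivalent to the inequalities
for all subgroups of $T.$

Now $\Phi_1(1)=0$ and $\Phi_{p^j}(1)=p$ for $j\ge1,$ while $\Phi_m(1)=1$
for all other $m.$ So if $q\in R(G)$ and $q(1)=\pm1$ then
$\delta(\ker\lambda^{p^j})=0$ for all $p$ and all $j\ge0.$ For a finite
$p$-subgroup $P\subset T$ each $PS_\lambda$ is such a kernel, so
$\delta(P)=0$ by \eqref{lines}.

Let $P$ be any finite $p$-subgroup of $G.$ Its cyclic subgroups are
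conjugate into $T,$ so the character of $W-V$ sums to zero over each of
them. By induction on the order, it sums to zero over the set of generators
of each. These sets partition $P,$ so $\delta(P)=0.$
\end{proof}

\begin{definition}
The pair $(V,W)$ is \emph{K-admissible} if it satisfies \eqref{Kcond}. Its
\emph{defect} $d(V,W)$ is then the least positive degree of a stable map
$S^V\longrightarrow S^W.$
\end{definition}

A pair with a map of degree one is K-admissible. Indeed $\delta(T)=0$ and
$\delta\ge0$ on the subgroups of $T$ by Theorem~\ref{Main} and
Proposition~\ref{Approx}. So $q\in R(G),$ and \eqref{kf} gives
$(\deg_Tf)\,q(1)=1.$

\begin{corollary}\label{Primes}
The defect of a K-admissible pair exists and divides $|Q|.$ A prime $p$
divides it if and only if $\delta(H)<0$ for some $H\subset N_p.$
\end{corollary}

\begin{proof}
By \eqref{kf}, $\deg f=\pm\deg_Tf$ for every stable map. The first
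statement therefore follows from Proposition~\ref{Divide} and
Theorem~\ref{Fixed}(1). The second follows from Theorem~\ref{Main}, since
Proposition~\ref{Divide} supplies condition (2).
\end{proof}

\section{The defect}\label{Def}

We proceed to construct K-admissible pairs which violate the inequalities.
For a complex virtual representation $\chi$ we write $\dim\chi^A$ for the
average of its character over the subgroup $A.$ So
$\delta(A)=2\dim(W-V)^A.$

Let $w\in Q,$ $w\ne1,$ fix a non-zero vector in the Lie algebra
$\mathfrak t$ of $T,$ and let $L\subset N$ be the preimage of the cyclic
group generated by $w.$ Then $w$ fixes a primitive character $\lambda,$
whose kernel we denote by $S.$ The group $L/S$ is generated by a central
circle and one further element, so it is Abelian. Hence $\lambda$ extends
to a character $\theta$ of $L.$ Together with the projection to $L/T$ this
gives
\begin{equation}
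L/S\simeq\UU(1)\times L/T.
\label{split}\end{equation}
Set $H_m=\ker\theta^m.$ For each character $\mu$ of $T$ let
$\chi_\mu\in R(G)$ be the sum of the distinct elements of its $Q$-orbit.

\begin{proposition}\label{Negative}
There is a character $\mu\ne1$ such that
$\dim\chi_\mu^{H_1}<\dim\chi_\mu^L.$
\end{proposition}

\begin{proof}
Let $A$ be $H_1$ or $L.$ Its identity component $A^0$ is the torus $S$ or
$T$ respectively, and its components correspond to the powers of $w.$
Consider a component $A^0g,$ and let $Z$ be the identity component of the
centralizer of $g$ in $A^0.$ The homomorphism
\begin{equation}
A^0\times Z\longrightarrow A^0,\quad
(t,z)\longmapsto tz\,gt^{-1}g^{-1}
\label{conj}\end{equation}
is onto, and its value multiplied by $g$ is $t(zg)t^{-1}.$ So a class
function has the same average over $A^0g$ as over $Zg.$

Since $G$ is connected, $Z$ and $g$ lie in a common maximal torus
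\cite[Chapter IV]{BtD}. So $Zg$ is conjugate to a coset of a subtorus of
$T.$ This coset has finite order modulo the subtorus, and it contains the
identity only if the component is $A^0.$ Summing over the components and
over $Q$ gives a finite sum
\begin{equation}
\frac{\dim\chi_\mu^{H_1}-\dim\chi_\mu^L}{|Q\mu|}
=\sum_ic_i\int_{Z_is_i}\mu.
\label{fourier}\end{equation}
Here the integrals are averages over cosets of subtori $Z_i\subset T,$ and
the data $c_i,$ $Z_i,$ $s_i$ do not depend on $\mu.$ The coefficient $c_i$
is positive for the terms coming from $H_1.$

Let $e_j$ be the dimension of the space fixed by $w^j$ in $\mathfrak t.$
Then $e_j\ge e_1,$ and $e_0>e_1$ because $w$ acts non-trivially. The
component of $L$ over $w^j$ contributes subtori of dimension $e_j.$ The
corresponding component of $H_1$ contributes subtori of dimension $e_j-1.$
So the smallest dimension in \eqref{fourier} is $e_1-1.$ Every term of this
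dimension has $c_i>0$ and $s_i\notin Z_i.$

Fix one of these smallest subtori, $Z,$ and let $\Lambda$ be the lattice of
characters which are trivial on $Z.$ A term with $Z_i\ne Z$ has
$Z_i\not\subset Z.$ It therefore vanishes on $\Lambda$ outside a sublattice
of smaller rank. Away from these finitely many sublattices, \eqref{fourier}
agrees on $\Lambda$ with
\begin{equation}
F(\mu)=\sum_{Z_i=Z}c_i\mu(s_i).
\label{periodic}\end{equation}
Each $s_i$ here has finite order greater than one in $T/Z.$ So $F$ is
periodic under a sublattice $\Lambda'$ of finite index and has mean zero,
while $F(1)>0.$

No coset of $\Lambda'$ is covered by finitely many sublattices of smaller
rank. So every value of $F$ is also a value of \eqref{fourier}, and in
particular is real. Having mean zero, $F$ takes a negative value, and hence
so does \eqref{fourier}. This is not at $\mu=1,$ where \eqref{fourier}
vanishes.
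\end{proof}

Next we need the effect of the Adams operations, given on characters by
$(\psi^k\chi)(g)=\chi(g^k).$ Compare Kono \cite{Kono}, who showed that they
commute with induction when $k$ is prime to the number of components.

\begin{proposition}\label{Powers}
Let $k$ be a positive integer with $k\equiv1$ modulo $|Q|,$ and let
$\chi\in R(G).$ Then $\psi^k\chi$ and $\chi$ have the same average over
each coset of $T$ in $N,$ and
\begin{equation}
\dim(\psi^k\chi)^{H_m}=\dim\chi^{H_{m/\gcd(m,k)}}.
\label{powers}\end{equation}
\end{proposition}

\begin{proof}
Let $g\in N$ normalize a subtorus $B\subset T$ and act on it by the
automorphism $v.$ For $t\in B,$
\begin{equation}
(tg)^k=t\,v(t)\cdots v^{k-1}(t)\,g^k.
\label{kth}\end{equation}
The order of $v$ divides $k-1,$ so the eigenvalues of $1+v+\dots+v^{k-1}$
on the Lie algebra are $k$ and $1.$ This endomorphism of $B$ is therefore
onto. Hence the $k$th power map carries the invariant probability measure
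on $Bg$ to that on $Bg^k.$

For $B=T$ this is the first statement, since $Tg^k=Tg.$ For $B=S$ it gives
\eqref{powers}. Indeed, under \eqref{split} the group $H_m/S$ is the
product of the $m$th roots of unity with $L/T,$ and the $k$th power is a
homomorphism from it onto $H_{m/\gcd(m,k)}/S.$
\end{proof}

\begin{theorem}\label{Defect}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item A prime $p$ divides the defect of some K-admissible pair if and only
if some element of order $p$ in $Q$ fixes a non-zero vector in
$\mathfrak t.$
\item Every K-admissible pair has a stable map of degree one if and only if
$G$ is a torus or has rank one.
\item If the centre of $G$ has positive dimension then some K-admissible
pair has defect $|Q|.$
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that no element of order $p$ fixes a non-zero vector, and let
$(V,W)$ be K-admissible. If $H\subset N_p$ then the image of $H_\lambda$ in
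$Q$ is a $p$-group fixing $\lambda,$ so it is trivial. Thus all the groups
on the right in \eqref{lines} lie in $T,$ and each term is non-negative.
Also $\delta(HT)=0,$ by Propositions~\ref{Approx} and~\ref{Divide}. So
$\delta(H)\ge0,$ and $p$ does not divide the defect.

For the constructions, let $\mathcal E$ be any set of non-trivial elements
of $Q,$ each of which fixes a non-zero vector. For $w\in\mathcal E$ let
$L_w$ and $\theta_w$ be as above, and let $\chi_w$ be an orbit sum given by
Proposition~\ref{Negative}. By Dirichlet's theorem we may choose primes
$a_w$ and $b_w,$ all distinct and congruent to $1$ modulo $|Q|.$ Take them
so large that no non-zero power of $\theta_w^{a_w}$ or $\theta_w^{b_w}$
occurs in the restriction of $\chi_w$ to $L_w.$ Choose complex
representations with
\begin{equation}
W-V=\sum_{w\in\mathcal E}(\psi^{a_w}-1)(\psi^{b_w}-1)\chi_w.
\label{construct}\end{equation}

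Each weight $\mu$ of $\chi_w$ contributes
$\mu^{a_wb_w}+\mu-\mu^{a_w}-\mu^{b_w}$ to \eqref{construct}, and hence the
factor $\Phi_{a_wb_w}(\mu)$ to $q.$ So the pair is K-admissible. By
Proposition~\ref{Powers} the character \eqref{construct} has average zero
over each coset of $T$ in $N.$ These averages form the character of
$W^T-V^T,$ so
\begin{equation}
V^T\simeq W^T\text{ as representations of }Q.
\label{zero}\end{equation}

Now fix $w\in\mathcal E,$ drop it from the notation, and consider
$H_{ab}=\ker\theta^{ab}.$ The terms in \eqref{construct} for the other
elements of $\mathcal E$ involve only operations $\psi^k$ with $k$ prime to
$ab.$ By \eqref{powers} they contribute nothing to $\dim(W-V)^{H_{ab}}.$
The term for $w$ gives
\begin{equation}
\begin{aligned}
\dim(W-V)^{H_{ab}}
&=\dim\chi^{H_1}-\dim\chi^{H_a}-\dim\chi^{H_b}+\dim\chi^{H_{ab}}\\
&=\dim\chi^{H_1}-\dim\chi^L<0.
\end{aligned}
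\label{violate}\end{equation}
The second equality holds because, by the choice of the primes, the fixed
spaces for $H_a,$ $H_b$ and $H_{ab}$ have the same virtual dimension as
that for $L.$

Take $\mathcal E$ to consist of one element of order $p.$ Then $H_{ab}$
lies in a conjugate of $N_p,$ so $p$ divides the defect by
Corollary~\ref{Primes}. This proves (1).

If $G$ is a torus then $Q$ is trivial. If $G$ is non-Abelian of rank one
then the only non-trivial element of $Q$ is $-1.$ In every other case $Q$
contains a reflection which fixes a non-zero hyperplane. So (2) follows
from (1).

For (3), every element of $Q$ fixes the Lie algebra of the centre, so we
may take $\mathcal E=Q\setminus\{1\}.$ Let $f$ be any stable map. By
\eqref{zero}, $\delta(L_w)=0.$ Then \eqref{violate} and
Proposition~\ref{Borel}(2), for the circle $L_w/H_{ab},$ force
\begin{equation}
\deg_{L_w}f=0\quad\text{for all }w\ne1.
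\label{marks}\end{equation}
By \eqref{zero} again, $f^T$ is a stable $Q$-map of a representation sphere
to itself. By Segal's theorem \cite{Segal} it corresponds to a virtual
finite $Q$-set, whose numbers of fixed points are the degrees on the fixed
spheres. By \eqref{marks} the permutation character of this set vanishes
away from the identity. The multiplicity of the trivial representation in
it is therefore $\deg_Tf/|Q|,$ which must be an integer. So $|Q|$ divides
$\deg f=\pm\deg_Tf,$ and the defect is $|Q|$ by Corollary~\ref{Primes}.
\end{proof}

For $\UU(n)$ this gives a pair of defect $n!.$ Every closed Abelian
subgroup of $\UU(n)$ is conjugate into $T,$ and the pair has a stable
$T$-map of degree one. So the defect is not detected by restriction to
Abelian subgroups.

\section{Equivariant bundles}\label{Bun}

Let $E$ be a complex $G$-equivariant bundle of rank $n$ over a compact
$G$-manifold $M,$ where $G$ is again any compact Lie group. Its unitary
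frame bundle has commuting actions of $G$ and $\UU(n).$ Passing to
associated bundles turns each $\xi\in R(\UU(n))$ into a class
$\xi(E)\in K_G(M).$ It also turns a $\UU(n)$-map of representation spheres
into a $G$-equivariant fibre map with the same degree.

Say that $\xi$ is \emph{universally realized} if, for all $G,$ $M$ and $E,$
there are equivariant bundles with $E_1-E_0=\xi(E)$ and a fibrewise based
$G$-map $S^{E_0}\longrightarrow S^{E_1}$ of degree one on each fibre. One
admissible choice is $G=\UU(n),$ with $M$ a point and $E=\bbC^n.$ So $\xi$
is universally realized exactly when it has dimension zero and satisfies
the conditions of Theorem~\ref{Main} for $\UU(n)$ at every prime. For the
classes modelled on Petrie's example these conditions can be evaluated
explicitly.

\begin{theorem}\label{Adams}
Let $a,b>1$ be coprime. The operation
$E\longmapsto(\psi^a-1)(\psi^b-1)E$ on equivariant bundles of rank $n$ is
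universally realized if and only if $ab$ is prime to $n!.$
\end{theorem}

\begin{proof}
Set $\xi=(\psi^a-1)(\psi^b-1)\bbC^n.$ Here $N=T\rtimes\Sigma_n.$ Let
$E^{(k)}$ be the representation of $N$ obtained by composing $\bbC^n$ with
the endomorphism $(t,w)\mapsto(t^k,w).$ Its trace at $(t,w)$ is the sum of
$t_i^k$ over the indices fixed by $w.$

If no cycle of $w$ of length greater than one has length dividing $k,$ this
is also the trace of $(t,w)^k$ on $\bbC^n.$ Hence $\psi^k\bbC^n=E^{(k)}$ on
$N_p$ whenever $p\nmid k$ or $p>n.$

Suppose that $ab$ is prime to $n!.$ Then, for every $p,$ the restriction of
$\xi$ to $N_p$ is
\begin{equation}
E^{(1)}+E^{(ab)}-E^{(a)}-E^{(b)}.
\label{wreath}\end{equation}
For the circle, the pair $V=t^a+t^b,$ $W=t+t^{ab}$ is K-admissible, so it
has a stable map of degree one. The $n$-fold smash power of this map is
$N$-equivariant, has degree one and realizes \eqref{wreath}. By
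Theorem~\ref{Main} for the group $N_p,$ conditions (2) and (3) hold for
$\xi.$ Theorem~\ref{Main} for $\UU(n)$ then gives a map of degree one.

Conversely, suppose that a prime $p\le n$ divides $a,$ so that $p\nmid b.$
Let $L$ be generated by $T$ and the cycle $(1\,2\dots p).$ Let $\alpha$ be
the character $(t,w)\mapsto t_1\cdots t_p$ of $L,$ and let $\rho$ be the
regular representation of $L/T.$ If $g\in L\setminus T$ then $g^p$ acts on
the first $p$ coordinates as the scalar $\alpha(g).$ Comparison of traces
gives, on $L,$
\begin{equation}
\psi^k\bbC^n=E^{(k)}+\alpha^{k/p}(p-\rho)\quad\text{if }p\mid k.
\label{extra}\end{equation}
So the restriction of $\xi$ to $L$ is the sum of \eqref{wreath} and
\begin{equation}
(\alpha^{ab/p}-\alpha^{a/p})(p-\rho).
\label{bad}\end{equation}

Let $\sigma$ be a non-trivial character of $L/T$ and set
$\theta=\alpha^{ab/p}\sigma.$ Then $\dim\xi^{\ker\theta}$ is the sum of the
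multiplicities in $\xi$ of the integral powers of $\theta.$ No weight of
any $E^{(k)}$ is a power of $\alpha|_T,$ so only \eqref{bad} contributes.
Since $b>1,$ the only power of $\theta$ which occurs there is $\theta$
itself, and its multiplicity is $-1.$ Thus condition (3) of
Theorem~\ref{Main} fails at $p,$ and every stable $\UU(n)$-map realizing
$\xi$ has degree divisible by $p.$
\end{proof}

The case $n=2,$ $a=2,$ $b=3$ is the example \eqref{example}.

\end{document}
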